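# A short proof of the Holcman–Kupka concentration theorem, with two corrections to its statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holcman and Kupka described the small-diffusion limits of the weighted principal eigenfunction of $-\varepsilon\Delta+b\cdot\nabla+c$ when the recurrent set of $b$ consists of hyperbolic points, cycles and Diophantine tori. We give a short proof based on completing two squares. It uses no probability and no Ornstein–Uhlenbeck theory, and it derives Kifer's eigenvalue formula, with a rate. Two assertions of the printed theorem are false: the formula for the density and the rule for the coefficients. We give counterexamples to both and prove the corrected theorem under weaker hypotheses. We also show that the limit measure need not be unique.

## 1. Setting and results

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m$, and let $\Delta=\operatorname{div}\nabla$. Let $b$ be a smooth vector field and $c$ a smooth function. By the Krein–Rutman theorem there is a unique $\lambda_\varepsilon$, and up to a factor a unique $u_\varepsilon>0$, with
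$$-\varepsilon\Delta u_\varepsilon+b\cdot\nabla u_\varepsilon+cu_\varepsilon=\lambda_\varepsilon u_\varepsilon. \tag{1}$$

Let $S\subset M$ be a finite disjoint union of tori $K\cong(\mathbb R/2\pi\mathbb Z)^d$, where $d$ may depend on $K$. Points ($d=0$) and cycles ($d=1$) are included. Put $r=\operatorname{dist}(\cdot,S)$. We assume:

**(H1)** Each $K$ has a tubular neighbourhood with coordinates $(\theta,x)$, where $x\in\mathbb R^n$, $n=m-d$ and $K=\{x=0\}$. At points of $K$ the metric is $g_K+|dx|^2$, and
$$b=\omega\cdot\partial_\theta+Bx\cdot\partial_x+O(|x|^2).$$
The constant matrix $B$ has no eigenvalue on the imaginary axis. The constant vector $\omega$ satisfies $|k\cdot\omega|\ge C^{-1}|k|^{-\sigma}$ for some $C,\sigma$ and all $k\in\mathbb Z^d\setminus\{0\}$.

**(H2)** $\mathcal L$ is a smooth function with $\mathcal L=\mathcal L(K)+Qx\cdot x+O(|x|^3)$ near each $K$, for a constant symmetric matrix $Q=Q_K$. For some $\kappa>0$,
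$$\Psi_{\mathcal L}:=\tfrac14\big(2b\cdot\nabla\mathcal L-|\nabla\mathcal L|^2\big)\ge\kappa r^2\quad\text{on }M.$$

With $S$ the recurrent set, these conditions follow from assumptions I–IV of [1] and the definition of a special Lyapunov function, spelled out in [2, §1.1]. We do not need the Morse–Smale transversality, the orthogonality of stable and unstable spaces, or the particular form of $Q$ assumed there. (We correct three evident slips in the sources. The small-divisor exponent must be negative, the constant $\mathcal L(K)$ must be allowed, and $\Psi_{\mathcal L}>0$ forces $b\cdot\nabla\mathcal L>0$ off $S$.)

Normalize $u_\varepsilon$ so that
$$\mu_\varepsilon=v_\varepsilon^2\,dV,\qquad v_\varepsilon=e^{-\mathcal L/2\varepsilon}u_\varepsilon,$$
is a probability measure. Write $d\theta$ for the invariant probability measure on $K$, and set
$$\bar c_K=\int_Kc\,d\theta,\qquad \Lambda_K=\bar c_K+\sum_{\operatorname{Re}\beta<0}|\operatorname{Re}\beta|,\qquad \Lambda=\min_K\Lambda_K.$$
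Here $\beta$ runs over the eigenvalues of $B$, with multiplicity. The number $-\Lambda_K$ is Kifer's topological pressure of $K$ for the drift $-b$ and the potential $-c$. Thus *the pressure is attained on $K$* when $\Lambda_K=\Lambda$.

By the Diophantine condition, Fourier series give a smooth solution $\log f_K$ of
$$\omega\cdot\partial_\theta\log f_K=\bar c_K-c(\theta,0).$$
Up to a factor, $f_K$ is the function $f_\Gamma$ or $f_{\mathbb T}$ of [1]. With $d\mathrm{vol}_K$ the Riemannian measure of $K$, define
$$\nu_K=\frac{f_K^2\,d\mathrm{vol}_K}{\int_Kf_K^2\,d\mathrm{vol}_K}.$$
For a point this is the Dirac mass.

Following [2, Definition 3], a sequence $\varepsilon\to0$ **charges** $K$ if $\max_{\mathcal T}v_\varepsilon/\max_Mv_\varepsilon$ has a positive limit for all small closed neighbourhoods $\mathcal T$ of $K$.

### Previous results

Kifer [4] identified $\lim\lambda_\varepsilon$ in terms of pressure for hyperbolic recurrent sets. Holcman and Kupka [3] showed that the limits of $\mu_\varepsilon$ are carried by $S$. The main theorem of [1] asserts that every limit point of $\mu_\varepsilon$ has two properties:

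- **(P1)** It is a combination of the measures $f_K\,d\theta$ over the components where the pressure is attained.
- **(P2)** All components with a positive coefficient have the same dimension.

The argument is given in [2]. It draws on Kifer's theorem, blow-up analysis, the theory of Ornstein–Uhlenbeck operators and Feynman–Kac estimates. We know of no other proof. For related boundary value problems, viscosity methods give the limit of the eigenvalue and logarithmic asymptotics of the eigenfunction [5, 6]. Logarithmic asymptotics do not determine the densities considered here.

### What is new

**Theorem 1.** *Assume (H1) and (H2).*

*(a) $\lambda_\varepsilon=\Lambda+O(\varepsilon)$.*

*(b) If $\mu_\varepsilon\to\mu$ weakly along a sequence $\varepsilon\to0$, then*
$$\mu=\sum_{K:\ \Lambda_K=\Lambda}\alpha_K\nu_K,\qquad \alpha_K\ge0,\quad\sum\alpha_K=1.$$
*If $\alpha_K>0$, suitable constant multiples of $u_\varepsilon(\theta,\sqrt\varepsilon\,y)$ converge in $L^2_{\rm loc}$ to $f_K(\theta)e^{-A_-y\cdot y/2}$, where $A_-$ is the matrix constructed in Step 0 below.*

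*(c) If this sequence charges a two-dimensional torus, then $\mu$ gives no mass to cycles or points. If it charges a cycle, then $\mu$ gives no mass to points.*

This differs from the printed theorem in two places. First, $f_K$ is the profile of the eigenfunction, so the measure is $f_K^2\,d\mathrm{vol}_K$ rather than $f_K\,d\theta$. Second, the hypothesis of the dimension rule is that a component is charged, rather than that it has positive mass. We do not prove (P1) and (P2) literally, because both are false.

**Theorem 2.** *The following occur for data satisfying all the hypotheses of [1].*

*(i) On a flat torus, $\mu_\varepsilon$ converges to a measure on a cycle $K$ that is not a multiple of $f_K\,d\theta$.*

*(ii) On the round sphere, there are a stationary point $P$ and a cycle $\Gamma$ such that the limit set of $\mu_\varepsilon$ is the whole segment $\{t\delta_P+(1-t)\nu_\Gamma:0\le t\le1\}$.*

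Part (ii) also answers negatively the uniqueness question raised in [1, §4].

**The method.** After the rescaling $x=\sqrt\varepsilon\,y$, equation (1) loses ellipticity along $K$. Since $\mu_\varepsilon$ is quadratic in $u_\varepsilon$, one must rule out oscillation in $\theta$. One must also identify the profile in $y$.

Completing one square gives $\lambda_\varepsilon\le\Lambda+C\varepsilon$. Completing another gives the reverse inequality, with a nonnegative remainder that must therefore be small. The tangential part of this remainder gives compactness in $\theta$. Its normal part gives a first-order equation whose solutions are Gaussians.

Parts (a) and (b) use only calculus, linear algebra, Fourier series and Rellich's theorem. Part (c) adds one textbook estimate. No result of [1–6] is used.

## 2. Proof of Theorem 1(a) and (b)

We often drop the index $\varepsilon$. Constants $C$ do not depend on $\varepsilon$, which is small. Unmarked integrals are with respect to $dV$. Near $K$ write $dV=j\,d\theta\,dx$, so that $d\mathrm{vol}_K=j(\theta,0)\,d\theta$. A *cutoff at $K$* is a smooth function $0\le\chi\le1$, supported in the coordinate tube and equal to $1$ near $K$.

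### Step 0. Linear algebra

*There are symmetric matrices $A_\pm\ge0$ such that $A:=A_++A_-$ is positive definite and*
$$Bx\cdot A_\pm x=\pm|A_\pm x|^2,\qquad \operatorname{tr}A_\pm=\sum_{\pm\operatorname{Re}\beta>0}|\operatorname{Re}\beta|,\qquad A_-A^{-1}A_-=A_-. \tag{2}$$

Let $F_+$ and $F_-$ be the unstable and stable subspaces of $B^{\mathsf T}$, and let $T=B^{\mathsf T}|_{F_+}$. On $F_+$, the operator
$$X=2\int_0^\infty e^{-tT^*}e^{-tT}\,dt$$
is positive definite and solves Lyapunov's equation $T^*X+XT=2I$. In particular $\operatorname{tr}X^{-1}=\operatorname{tr}T$. Define $A_+=X^{-1}$ on $F_+$ and $A_+=0$ on $F_+^\perp$. For $p=A_+x$,
$$Bx\cdot p=x\cdot Tp=Xp\cdot Tp=|p|^2.$$
Define $A_-$ in the same way from $-B$.

The ranges $F_\pm$ of $A_\pm$ are complementary, so $A>0$. The identity $I=A_+A^{-1}+A_-A^{-1}$ then shows that $A_-A^{-1}$ is the projection onto $F_-$ along $F_+$. This proves (2).

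Put $H=A_+-A_-$. From (2) we get $\Lambda_K=\bar c_K+\operatorname{tr}A_-$ and
$$\operatorname{tr}H=\operatorname{tr}B,\qquad (B-H)x\cdot Ax=0,\qquad 2Bx\cdot Hx-|Hx|^2=|Ax|^2. \tag{3}$$

### Step 1. The first square

The function $W=\log u$ satisfies
$$\lambda=c+b\cdot\nabla W-\varepsilon\Delta W-\varepsilon|\nabla W|^2.$$
Let $z$ be a smooth function with $\int z^2=1$, and let $J$ be a vector field with $\operatorname{div}(z^2J)=0$. Multiply by $z^2$, integrate by parts, and complete the square in $z\nabla W$:
$$\begin{aligned}\lambda&=\int\Big[cz^2+\big(2\varepsilon\nabla z+z(b-J)\big)\cdot z\nabla W-\varepsilon|z\nabla W|^2\Big]\\ &\le\int\Big[cz^2+\frac{|2\varepsilon\nabla z+z(b-J)|^2}{4\varepsilon}\Big].\end{aligned} \tag{4}$$
This is the elementary half of the variational principles of Donsker–Varadhan [7] and Holland [8].

Fix $K$ and a cutoff $\chi$ at $K$ that depends only on $Ax\cdot x$. Take
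$$z=C_\varepsilon\,j^{-1/2}\chi\,e^{-Ax\cdot x/4\varepsilon},\qquad J=\omega\cdot\partial_\theta+(B-H)x\cdot\partial_x,$$
where $C_\varepsilon$ normalizes $z$. By (3), $J$ preserves both $d\theta\,dx$ and $Ax\cdot x$. Hence it preserves $z^2dV$, as required.

The region $\chi\ne1$ contributes an exponentially small amount to (4). Where $\chi=1$, we have $2\varepsilon\nabla z+z(b-J)=z(E-\varepsilon\nabla\log j)$, with
$$E=b-J-\tfrac12\nabla(Ax\cdot x)=-2A_-x\cdot\partial_x+O(|x|^2).$$
By Taylor's formula, the last integrand in (4) is therefore $z^2$ times
$$c(\theta,0)+\varepsilon^{-1}|A_-x|^2+p_1+\varepsilon^{-1}p_3+O(\varepsilon+\varepsilon^{-1}|x|^4),$$
where $p_k(\theta,x)$ is a homogeneous polynomial of degree $k$ in $x$.

Up to exponentially small errors, $z^2dV$ is the product of $d\theta$ and the centred Gaussian measure with covariance $\varepsilon A^{-1}$. The odd terms integrate to zero. The quadratic term gives $\operatorname{tr}(A_-A^{-1}A_-)=\operatorname{tr}A_-$. Thus $\lambda\le\Lambda_K+C\varepsilon$ for every $K$, that is,
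$$\lambda\le\Lambda+C\varepsilon. \tag{5}$$

### Step 2. Changing the weight

For a smooth function $\varphi$ put
$$\Psi(\varphi)=b\cdot\nabla\varphi-|\nabla\varphi|^2,\qquad \Omega_\varphi=b-2\nabla\varphi,\qquad v_\varphi=e^{-\varphi/\varepsilon}u.$$
Equation (1) becomes
$$-\varepsilon\Delta v_\varphi+\Omega_\varphi\cdot\nabla v_\varphi+\big(\varepsilon^{-1}\Psi(\varphi)+c-\Delta\varphi-\lambda\big)v_\varphi=0. \tag{6}$$
Multiplying by $\chi^2v_\varphi$, for any smooth $\chi$, and integrating gives an identity of Agmon type [9]:
$$\begin{aligned}&\int\Big[\varepsilon|\nabla(\chi v_\varphi)|^2+\big(\varepsilon^{-1}\Psi(\varphi)+c-\tfrac12\operatorname{div}b-\lambda\big)\chi^2v_\varphi^2\Big]\\ &\qquad=\int\big(\varepsilon|\nabla\chi|^2+\chi\,\Omega_\varphi\cdot\nabla\chi\big)v_\varphi^2.\end{aligned} \tag{7}$$

Call $\varphi$ a *weight* if $\nabla\varphi=0$ on $S$ and $\Psi(\varphi)\ge\kappa r^2$ for some $\kappa>0$. By (H2), $\phi:=\mathcal L/2$ is a weight, and $v_\phi=v_\varepsilon$. For every weight, (5) and (7) with $\chi=1$ give
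$$\int r^2v_\varphi^2\le C\varepsilon\int v_\varphi^2. \tag{8}$$

So at least half of $\int v_\varphi^2$ comes from $\{r^2\le2C\varepsilon\}$, and the same holds for $\phi$. If $\varphi=\phi$ on $S$, then $\varphi-\phi=O(r^2)=O(\varepsilon)$ on this region. Since $\int v_\phi^2=1$, it follows that
$$C^{-1}\le\int v_\varphi^2\le C\qquad\text{for each weight $\varphi$ equal to $\phi$ on $S$.} \tag{9}$$

**Claim.** *There is a weight $\phi_*$ that equals $\phi_K:=\phi(K)+\frac14Hx\cdot x$ near each $K$.*

By (H1) and (3),
$$\Psi(\phi_K)=\tfrac14|Ax|^2+O(|x|^3). \tag{10}$$
Hence, on a small tube, both $\Psi(\phi_K)$ and $\Psi(\phi)$ are at least $\kappa'|x|^2$ for some $\kappa'>0$.

Fix a smooth $\eta_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\delta>0$ set
$$\eta=\eta_0(\delta\log|x|),\qquad \phi_*=\eta\phi_K+(1-\eta)\phi$$
in each tube, and $\phi_*=\phi$ elsewhere. Then
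$$\nabla\phi_*=\eta\nabla\phi_K+(1-\eta)\nabla\phi+e,\qquad e=(\phi_K-\phi)\nabla\eta=O(\delta|x|).$$
Moreover $b\cdot e=O(\delta|x|^2)$, because $\eta$ depends only on $x$ and the $x$-component of $b$ is $O(|x|)$. Since $p\mapsto b\cdot p-|p|^2$ is concave and $\nabla\phi_K,\nabla\phi=O(|x|)$, we obtain
$$\Psi(\phi_*)\ge(\kappa'-C\delta)|x|^2,$$
with $C$ independent of $\delta$. Fixing $\delta$ small proves the claim.

### Step 3. The second square

Fix $K$. By (10) and Taylor's formula, $\Psi(\phi_K)=Dx\cdot x$ for a smooth symmetric matrix $D(\theta,x)$ equal to $A^2/4$ on $K$. Shrink the tube so that $D>0$ and $\phi_*=\phi_K$ on it. Take a cutoff $\chi$ in this tube and put
$$\psi=\log\big(f_K\sqrt j\,\big),\qquad w=w_K=\chi e^{-\psi}v_{\phi_*}.$$
By (8) and (9) for $\phi_*$,
$$C^{-1}\le\sum_K\int w_K^2\le C. \tag{11}$$

Apply (7) with $\varphi=\phi_K+\varepsilon\psi$, so that $\chi v_\varphi=w$. The right side is $O(\varepsilon)$, again by (8) and (9) for $\phi_*$, because $r$ is bounded below on $\operatorname{supp}\nabla\chi$. Also
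$$\Psi(\varphi)=\Psi(\phi_K)+\varepsilon(b-2\nabla\phi_K)\cdot\nabla\psi-\varepsilon^2|\nabla\psi|^2.$$
Therefore
$$\int\Big[\varepsilon|\nabla w|^2+\big(\varepsilon^{-1}\Psi(\phi_K)+q-\lambda\big)w^2\Big]\le C\varepsilon, \tag{12}$$
where $q=c-\frac12\operatorname{div}b+(b-2\nabla\phi_K)\cdot\nabla\psi$.

On $K$ we have $\operatorname{div}b=\operatorname{tr}B+\omega\cdot\partial_\theta\log j$. Our choice of $\psi$ thus makes $q$ constant there:
$$q|_K=\bar c_K-\tfrac12\operatorname{tr}B=\Lambda_K-\tfrac12\operatorname{tr}A.$$

To complete the square in (12), we construct smooth vector fields $Y,Z$ on the tube with
$$|Y|^2=\Psi(\phi_K),\qquad 2Y\cdot Z-\operatorname{div}Y=q-\Lambda_K. \tag{13}$$
Let $G$ be the matrix $(\nabla x_i\cdot\nabla x_k)$, which equals $I$ on $K$. Set
$$N=G^{-1/2}D^{1/2},\qquad Y=\sum_i(Nx)_i\nabla x_i.$$
Then $|Y|^2=Dx\cdot x$. On $K$ we have $N=A/2$ and $\operatorname{div}Y=\frac12\operatorname{tr}A$. Hence $q-\Lambda_K+\operatorname{div}Y$ vanishes on $K$, and so it equals $x\cdot\rho$ for a smooth $\mathbb R^n$-valued function $\rho$. The field $Z=\frac12\big((N^{\mathsf T})^{-1}\rho\big)\cdot\partial_x$ then satisfies (13).

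Integration by parts and (13) give
$$\varepsilon\int\big|\nabla w+(\varepsilon^{-1}Y+Z)w\big|^2=\int\Big[\varepsilon|\nabla w|^2+\big(\varepsilon^{-1}\Psi(\phi_K)+q-\Lambda_K+O(\varepsilon)\big)w^2\Big].$$
So (12) becomes the key inequality
$$\boxed{\ \varepsilon\int\big|\nabla w+(\varepsilon^{-1}Y+Z)w\big|^2+(\Lambda_K-\lambda)\int w^2\le C\varepsilon.\ } \tag{14}$$

Summing over $K$ and using (11) gives $\lambda\ge\Lambda-C\varepsilon$. Together with (5), this proves **(a)**.

On the other hand, (5) gives $\Lambda_K-\lambda\ge-C\varepsilon$. Since $Z$ is bounded, (14) shows that $\nabla w+\varepsilon^{-1}Yw$ is bounded in $L^2$. Take its scalar products with the coordinate vector fields. As $Y\cdot\partial_{\theta_i}=0$ and $Y\cdot\partial_{x_i}=(Nx)_i$, we get
$$\|\partial_\theta w\|_{L^2}\le C,\qquad \|\partial_xw+\varepsilon^{-1}Nx\,w\|_{L^2}\le C. \tag{15}$$

### Step 4. Passing to the limit

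Put $\hat w_\varepsilon(\theta,y)=\varepsilon^{n/4}w(\theta,\sqrt\varepsilon\,y)$. In $L^2(d\theta\,dy)$, estimates (11) and (15) give
$$\|\hat w_\varepsilon\|+\|\partial_\theta\hat w_\varepsilon\|\le C,\qquad \|\partial_y\hat w_\varepsilon+N(\theta,\sqrt\varepsilon\,y)\,y\,\hat w_\varepsilon\|\le C\sqrt\varepsilon.$$
Thus $\hat w_\varepsilon$ is bounded in $H^1_{\rm loc}$. By Rellich's theorem, a subsequence converges strongly in $L^2_{\rm loc}$, for all $K$ at once. The limit solves $\partial_y\hat w+\frac12Ay\,\hat w=0$, so it is a function of $\theta$ times $e^{-Ay\cdot y/4}$.

Undoing the definition of $w$, and using $H-A=-2A_-$, we find a function $a\in L^2(K)$ such that
$$U_\varepsilon:=\varepsilon^{n/4}e^{-\phi(K)/\varepsilon}u_\varepsilon(\theta,\sqrt\varepsilon\,y)\longrightarrow U=a(\theta)\,e^{-A_-y\cdot y/2}\quad\text{in }L^2_{\rm loc}.$$

In the variables $(\theta,y)$, the coefficients of (1) converge locally with all their derivatives. Hence, in the sense of distributions,
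$$-\Delta_yU+By\cdot\partial_yU+\omega\cdot\partial_\theta U+c(\theta,0)U=\Lambda U.$$
By (2), the first two terms add up to $(\operatorname{tr}A_-)U$. The equation reduces to
$$\omega\cdot\partial_\theta(a/f_K)=(\Lambda-\Lambda_K)\,a/f_K.$$
Comparing Fourier coefficients gives $a=a_Kf_K$ for a constant $a_K\ge0$, with $a_K=0$ unless $\Lambda_K=\Lambda$.

The density of $\mu_\varepsilon$ in the variables $(\theta,y)$ therefore satisfies
$$U_\varepsilon^2\,e^{-(\mathcal L-\mathcal L(K))/\varepsilon}\,j\ \longrightarrow\ a_K^2\,f_K(\theta)^2j(\theta,0)\,e^{-(A_-+Q)y\cdot y}\quad\text{in }L^1_{\rm loc}.$$
By (8), the mass of $\mu_\varepsilon$ outside the tubes $\{|y|\le R\}$ is at most $C/R^2$. Integrate a continuous function on $M$, let $\varepsilon\to0$, and then let $R\to\infty$. This gives
$$\mu=\sum_{K:\ a_K>0}a_K^2\Big(\int_{\mathbb R^n}e^{-(A_-+Q)y\cdot y}\,dy\Big)f_K^2\,d\mathrm{vol}_K.$$
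The integrals that occur are finite because $\mu$ has mass one. The formula also shows that $\mu$ determines each $a_K$, so $U_\varepsilon$ converges along the whole original sequence. This proves **(b)**. ∎

## 3. Proof of Theorem 1(c)

We use Moser's local bound for parabolic subsolutions [10, Chapter VI]. Suppose that $\tilde v\ge0$ is smooth on $[-\tau,0]\times\{|\xi|\le1\}\subset\mathbb R\times\mathbb R^m$ and satisfies
$$\partial_t\tilde v-\partial_i(a^{ik}\partial_k\tilde v)+\beta^i\partial_i\tilde v\le C_0\tilde v,\qquad C_0^{-1}I\le(a^{ik})\le C_0I,\quad|\beta|\le C_0.$$
Then $\tilde v(0,0)^2\le C(m,\tau,C_0)\iint\tilde v^2\,d\xi\,dt$.

Let $\dim K\ge1$ and $\Omega=b-\nabla\mathcal L=\omega\cdot\partial_\theta+O(|x|)$. Fix a thin closed tube $\mathcal T$ around $K$ and a small $\tau>0$. For $p\in\mathcal T$, let $p(t)$, $-\tau\le t\le0$, be the trajectory of $\Omega$ with $p(0)=p$. It stays in the coordinate tube and satisfies $\omega\cdot\dot\theta\ge|\omega|^2/2$.

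By (6), $-\varepsilon\Delta v_\varepsilon+\Omega\cdot\nabla v_\varepsilon\le Cv_\varepsilon$. In coordinates, put
$$\tilde v(t,\xi)=v_\varepsilon\big(p(t)+\sqrt\varepsilon\,\xi\big).$$
This function satisfies the parabolic inequality above, with $a^{ik}=g^{ik}$ and
$$\beta=\varepsilon^{-1/2}\big[\Omega(p(t)+\sqrt\varepsilon\,\xi)-\Omega(p(t))\big]+O(\sqrt\varepsilon)=O(1).$$

Let $T_\varepsilon(p)$ be the union of the coordinate balls of radius $\sqrt\varepsilon$ centred at the points $p(t)$. A given point lies in the moving ball for a time at most $C\sqrt\varepsilon$. Moser's bound therefore gives
$$v_\varepsilon(p)^2\le C\varepsilon^{-(m-1)/2}\,\mu_\varepsilon\big(T_\varepsilon(p)\big). \tag{16}$$
In particular $\max_{\mathcal T}v_\varepsilon^2=O(\varepsilon^{-(m-1)/2})$.

If $\dim K=2$, this improves to $o(\varepsilon^{-(m-1)/2})$. Indeed, let $p_\varepsilon$ maximize $v_\varepsilon$ on $\mathcal T$. Along any subsequence on which $p_\varepsilon$ converges, the sets $T_\varepsilon(p_\varepsilon)$ converge to a smooth compact arc in the coordinate tube of $K$. By (b), this arc has $\mu$-measure zero. Hence $\mu_\varepsilon(T_\varepsilon(p_\varepsilon))\to0$, and (16) applies.

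Now suppose that $\mu(K')>0$ for a component $K'$ of dimension $d'$. By (8), a fixed positive mass lies within distance $C\sqrt\varepsilon$ of $K'$. That region has volume $O(\varepsilon^{(m-d')/2})$, so
$$\max_Mv_\varepsilon^2\ge C^{-1}\varepsilon^{-(m-d')/2}.$$
If $d'<\dim K\le2$, these bounds give $\max_{\mathcal T}v_\varepsilon/\max_Mv_\varepsilon\to0$. So $K$ is not charged, which proves **(c)**. ∎

## 4. Proof of Theorem 2

Both examples are surfaces with coordinates $(\theta,s)$, with $\mathcal L=\mathcal L(s)$ and
$$b=\partial_\theta+\nabla\mathcal L,\qquad\text{so that}\qquad\Psi_{\mathcal L}=\tfrac14|\nabla\mathcal L|^2.$$
The recurrent set is the critical set of $\mathcal L$. Each component is a hyperbolic attractor or repeller, so the transversality and orthogonality conditions of [1] hold trivially.

Use $x=s-s_0$ near a cycle $\{s=s_0\}$, and normal coordinates near a point. Then (H1) and (H2) hold. At each component, $B$ is a nonzero scalar matrix $\beta I$ plus a skew matrix, and $Q=\beta I/2$. This is the form of $Q$ prescribed in [2, §1.1], with the parameter $\Pi>2I$ there equal to $4I$. So $\mathcal L$ is a special Lyapunov function in the original sense.

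### (i) The density

On the flat torus $(\mathbb R/2\pi\mathbb Z)^2$ take $\mathcal L=1-\cos s$ and $c=2+\cos\theta$. The cycles $s=0$ and $s=\pi$ have $\Lambda_K=2$ and $\Lambda_K=3$, and $f_K=e^{-\sin\theta}$ on both. By Theorem 1(b), $\mu_\varepsilon$ converges to a multiple of $e^{-2\sin\theta}d\theta$ on $\{s=0\}$. This is not a multiple of $f_K\,d\theta$.

### (ii) The dimension rule and uniqueness

On the unit sphere, with polar angle $s\in[0,\pi]$, take $\mathcal L=1-\cos3s$. This is a polynomial in $\cos s$, hence smooth. The recurrent set consists of the source $P=\{s=0\}$, the attracting cycle $\{s=\pi/3\}$, the repelling cycle $\Gamma=\{s=2\pi/3\}$ and the sink $\{s=\pi\}$. The function $\mathcal L\ge0$ vanishes exactly on $P\cup\Gamma$.

Let $\mathcal X_0$ be the set of smooth functions $h$ with $0\le h\le\frac12$ that vanish near $S$. Its closure $\mathcal X$ in $C^\infty(M)$ is a complete metric space. For $h\in\mathcal X$ take $c=1-h$. The four components have $\Lambda_K=1,10,1,19$ respectively. By Theorem 1(b), every limit of $\mu_\varepsilon$ has the form $t\delta_P+(1-t)\nu_\Gamma$, with $\nu_\Gamma$ uniform on $\Gamma$.

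We show that an arbitrarily small bump selects either end of this segment. This is the "flea on the elephant" mechanism of [11, 12].

**Claim.** *For each $K\in\{P,\Gamma\}$, the functions $h$ for which $\mu_\varepsilon\to\nu_K$ are dense in $\mathcal X$.*

Let $K'$ be the other of $P,\Gamma$, and fix $h_0\in\mathcal X_0$. Choose a cutoff $\chi=\chi(s)$ at $K'$ whose support meets neither $\operatorname{supp}h_0$ nor the other components. Choose a smooth $\zeta$ that vanishes near $S$ and equals $1$ on $\operatorname{supp}\nabla\chi$.

For a small $\delta>0$, which does not depend on $c$, the function $\phi-\delta\zeta$ is a weight. By (9), for every $h\in\mathcal X$,
$$\mu_\varepsilon(\operatorname{supp}\nabla\chi)\le C_h\,e^{-2\delta/\varepsilon}. \tag{17}$$

Let $h=h_0+h_1$, where $h_1\ge0$ is a nonzero bump supported near $K$ in $\{0<\mathcal L<\delta\}$, away from $S$ and from the supports of $h_0$ and $\chi$. We may take $h_1$ arbitrarily small in $C^\infty$, and then $h\in\mathcal X_0$.

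Apply (4) with $J=\partial_\theta$ and $z^2$ proportional to $e^{-\mathcal L/\varepsilon}$. The square vanishes, so
$$1-\lambda\ge\frac{\int he^{-\mathcal L/\varepsilon}}{\int e^{-\mathcal L/\varepsilon}}\ge C_h^{-1}e^{-\delta/\varepsilon}. \tag{18}$$

Next multiply (1) by $\chi^2ue^{-\mathcal L/\varepsilon}$ and integrate. The $\partial_\theta$ term drops out, and $c=1$ on $\operatorname{supp}\chi$. Hence
$$\varepsilon\int|\nabla(\chi u)|^2e^{-\mathcal L/\varepsilon}+(1-\lambda)\int\chi^2\,d\mu_\varepsilon=\varepsilon\int|\nabla\chi|^2\,d\mu_\varepsilon.$$
With (17) and (18), this gives $\int\chi^2d\mu_\varepsilon\le C_he^{-\delta/\varepsilon}\to0$. No mass remains on $K'$, and the claim follows.

Finally, put $t(\varepsilon,h)=\mu_\varepsilon(\{s<\pi/3\})$. This is continuous on $(0,\infty)\times\mathcal X$, since the normalized positive eigenfunction depends continuously on the coefficients. By the claim, for every integer $k\ge2$ the sets
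$$\{h:\ t(\varepsilon,h)<1/k\text{ for some }\varepsilon<1/k\},\qquad\{h:\ t(\varepsilon,h)>1-1/k\text{ for some }\varepsilon<1/k\}$$
are open and dense in $\mathcal X$. By Baire's theorem some $h$ lies in all of them. For this $h$,
$$\liminf_{\varepsilon\to0}t(\varepsilon,h)=0,\qquad\limsup_{\varepsilon\to0}t(\varepsilon,h)=1.$$
By the intermediate value theorem, every $t\in[0,1]$ is a limit point of $t(\varepsilon,h)$ as $\varepsilon\to0$. So every measure $t\delta_P+(1-t)\nu_\Gamma$ is a limit point of $\mu_\varepsilon$. Taking $t=\frac12$ contradicts (P2). ∎
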